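# Soft Self Duality, Triality and Sharp Bogomolny Bounds in Eight Dimensions

Claude

*Autonomous unpublished manuscript*

# 1. INTRODUCTION

## 1.1 Mathematics

The complex numbers, the quaternions and the octonions give Hopf fibrations over $S^2$, $S^4$ and $S^8$, and each fibration comes with a natural connection. The first is Dirac's monopole. The second is the instanton of Belavin, Polyakov, Schwartz and Tyupkin [2]. It minimizes the Yang–Mills action on its bundle, and the only other minimizers are its conformal and gauge images [3]. The third is the $SO(8)$ field found in 1984 by Grossman, Kephart and Stasheff (GKS) [4].

In eight dimensions the conformally invariant norm of the curvature is the $L^4$ norm. Chern–Weil theory bounds it from below by characteristic numbers, with some constant. We ask for the best such bound, for the infimum in each topological sector of $S^8$, and for all the minimizers.

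## 1.2 Physics

The GKS field solves $F\wedge F=\pm*(F\wedge F)$, and so minimizes $\int|F\wedge F|^2$ [4, 5]. Multi-instantons of this equation were found in [6]. That action does not control the curvature, since it vanishes on many fields that are not flat.

Abdel-Khalek's thesis [1] proposed to replace the GKS equation by a condition linear in $F$, built from the structure functions of the soft seven sphere [7]. It offered the GKS field and a family of related fields as solutions. It gave no action bound for the condition and no classification of its solutions.

The closest earlier work on actions is by Bilge, Dereli and Koçak [8]. They bounded $\int|F|^4$ by a multiple of $p_1^2$ and also considered estimates involving $p_2$. On $S^8$ we have $p_1^2=0$, and we know of no published sharp bound for $\int|F|^4$ there. Özdemir and Bilge [9, 10] characterized the GKS field within a restricted class of curvatures.

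## 1.3 Outline of the Paper

Throughout, $M$ is a closed connected oriented Riemannian 8-manifold and all connections are smooth. We use two conformally invariant actions, both of which vanish only on flat connections. For an $SO(8)$ connection put
$$\mathcal A=\int_M|F|^4,\qquad |F|^2=\sum_{\mu<\nu,\ a<b}(F^{ab}_{\mu\nu})^2 .$$
For a unitary connection of any rank put
$$\mathcal B=\int_M\operatorname{tr}R^2,\qquad R=-\sum_{\mu<\nu}F_{\mu\nu}^2 .$$

A *GKS instanton* is the connection induced on a half-spin bundle $S^\pm$ of $S^8$ by a round metric in the standard conformal class. It has a chirality, a centre and a scale. Its actions are $\mathcal A=\mathcal A_0$ and $\mathcal B=\mathcal A_0/2$, where
$$\mathcal A_0=784\operatorname{vol}(S^8)=\frac{3584\,\pi^4}{15}.$$

**Theorem 1.** *Every unitary connection on a bundle $V$ over $M$ satisfies*
$$\mathcal B\ \ge\ \tfrac12\mathcal A_0\,\big|\mathrm{ch}_4(V)[M]\big| .$$
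*Let $M=S^8$, let $V$ have rank $n\ge8$, and put $l=|\mathrm{ch}_4(V)[M]|$. Then the right side is the infimum of $\mathcal B$, and it is attained exactly when $n\ge 8l$. The minimizers are the direct sums of a trivial connection and $l$ GKS instantons of one chirality, with arbitrary centres and scales.*

For an $SO(8)$ bundle $E$, let $e$ be the Euler number and put
$$s=p_1^2[M],\qquad k=\frac{4p_2-p_1^2}{24}[M],\qquad y_0=-k,\qquad y_\pm=\frac{k\pm e}{2}.$$
The three numbers $y_j$ add up to zero and are permuted by triality.

**Theorem 2.** *Every $SO(8)$ connection over $M$ satisfies $\mathcal A\ge\mathcal A_0N$, where*
$$N=\max_{j=0,+,-}\ \max\Big\{\tfrac5{112}|s|,\ \big|y_j+\tfrac{s}{336}\big|,\ \big|y_j-\tfrac{s}{42}\big|\Big\}.$$
*This is the best possible bound. Any continuous function of $(s,k,e)$ that is positively homogeneous of degree one, and bounds $\mathcal A$ from below for all $M$, $E$ and $A$, is at most $\mathcal A_0N$.*

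**Theorem 3.** *On every $SO(8)$ bundle over $S^8$,*
$$\inf\mathcal A=\mathcal A_0\max\Big\{|k|,\ \tfrac12(|k|+|e|)\Big\}.$$
*On a nontrivial bundle the infimum is attained exactly when $(e,k)=(\pm1,\pm1)$ or $(\pm2,0)$. The minimizers are, respectively, the GKS instantons and the Levi-Civita connections of the round metrics in the conformal class.*

**Theorem 4.** *Every $SO(8)$ connection on $\mathbb R^8$ that is soft self dual in the sense of (2.3) is flat or gauge equivalent to a GKS instanton. No condition at infinity is needed.*

Chapter 2 solves the soft self duality condition at a point and collects the group theory. Chapter 3 proves the two bounds. Chapter 4 finds the infima and classifies the minimizers.

Three tools are borrowed. We use invariant projectors as in [11]. We combine their positivity with permutation symmetry, as in the linear programming bounds of coding theory [12]. We normalize an extremal tensor by the minimal vector argument of Kempf and Ness [13].

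# 2. The Soft Seven Sphere

We identify $\mathfrak g=\mathfrak{so}(8)$ with $\Lambda^2\mathbb R^8$. The orthonormal basis element $e_{\mu\nu}$, $0\le\mu<\nu\le7$, is the matrix with $1$ in place $(\mu,\nu)$ and $-1$ in place $(\nu,\mu)$. We view the curvature at a point as the linear map $e_{\mu\nu}\mapsto F_{\mu\nu}$.

## 2.1 Soft Self Duality

Let $E_1,\dots,E_7$ be the matrices of left multiplication by the imaginary octonion units. They are skew and satisfy $E_iE_j+E_jE_i=-2\delta_{ij}$. For a unit vector $\varphi\in\mathbb R^8$, the vectors $E_l\varphi$ form an orthonormal basis of $\varphi^\perp$. The structure functions of the soft seven sphere are therefore defined by
$$E_jE_k\varphi=f_{jkl}(\varphi)E_l\varphi\qquad(j\ne k).\tag{2.1}$$

Let $\Xi_{\mu\nu}$ be antisymmetric in $\mu,\nu$, with $\Xi_{0i}=E_i$ and $\Xi_{jk}=-E_jE_k$ for $j\ne k$. The map $\theta_+(e_{\mu\nu})=\frac12\Xi_{\mu\nu}$ is a half-spin representation, and hence an automorphism of $\mathfrak g$. Replacing $E_i$ by $-E_i$ gives the other half-spin representation $\theta_-$.

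The GKS instanton with centre $a$ and scale $\rho$ is
$$A_\mu=-\frac{\Xi_{\mu\nu}(x-a)^\nu}{\rho^2+|x-a|^2},\qquad F=u^{-2}\theta_+,\qquad u=\frac{\rho^2+|x-a|^2}{2\rho}.\tag{2.2}$$
It is the spin connection of the round metric $u^{-2}dx^2$.

We call an $SO(8)$ connection *soft self dual* if at each point there is an orthonormal frame of the fibre in which
$$F_{jk}\,\varphi=-f_{jkl}(\varphi)\,F_{0l}\,\varphi\qquad\text{for all }\varphi\in S^7\text{ and }j\neq k.\tag{2.3}$$
By (2.1), the field (2.2) has this property.

Contracting (2.3) with $f_{ijk}$ gives $F_{0i}\varphi=-\frac16f_{ijk}(\varphi)F_{jk}\varphi$. Only this contraction is imposed in [1]. It is printed there with the coefficient $\frac12$, but the GKS field requires $-\frac16$. We always use the full system (2.3).

**Lemma 2.1.** *Equation (2.3) holds if and only if $F=\lambda\theta_+$ for some real $\lambda$.*

*Proof.* The 21 bivectors $e_{jk}+f_{jkl}(\varphi)e_{0l}$ are independent. By (2.1), $\theta_+$ maps them into the stabilizer of $\varphi$, which has dimension 21. So (2.3) says that $\Phi=F\theta_+^{-1}$ satisfies $\Phi(X)\varphi=0$ whenever $X\varphi=0$.

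If $X$ is a simple bivector, the skew matrix $\Phi(X)$ kills the six dimensional kernel of $X$, so it is a multiple of $X$. Applying this to $e_{ab}$ and $e_{ab}+e_{ac}$ shows that $\Phi$ is scalar. The converse is (2.1). ∎

## 2.2 Some Group Theory

We use the standard decompositions
$$S^2\mathfrak g=\mathbf 1\oplus\mathbf{35}_0\oplus\mathbf{35}_+\oplus\mathbf{35}_-\oplus\mathbf{300},\qquad\Lambda^2\mathfrak g=\mathbf{28}\oplus\mathbf{350}.$$
Here $\mathbf{35}_0$ is the traceless Ricci part, and $\mathbf{35}_\pm$ are the self dual and anti-self dual four-forms. The automorphisms of $\mathfrak g$ realize all six permutations of the three $\mathbf{35}$'s.

Write $P_{\mathbf 1},P_0,P_\pm,P_{\mathbf{300}},P_{\mathbf{28}},P_{\mathbf{350}}$ for the orthogonal projectors, and put $P_{\mathbf{105}}=P_0+P_++P_-$. We identify an operator $P$ on $\mathfrak g\otimes\mathfrak g$ with the tensor $P(x,y,z,w)=\langle P(x\otimes y),z\otimes w\rangle$. Then
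$$(P_+-P_-)(x,y,z,w)=\tfrac16*(x\wedge y\wedge z\wedge w),\qquad P_{\mathbf{28}}(x,y,z,w)=\tfrac1{12}\langle[x,y],[z,w]\rangle.\tag{2.4}$$
The first tensor is totally symmetric. By triality, so are the tensors
$$D_j=36P_j-12P_{\mathbf{105}}\quad(j=0,+,-),\qquad D_0+D_++D_-=0 .$$
So is $\Sigma=\langle x,y\rangle\langle z,w\rangle+\langle x,z\rangle\langle y,w\rangle+\langle x,w\rangle\langle y,z\rangle$.

The projector $P_{\mathbf{28}}$ has all the symmetries of a Riemann tensor, by the Jacobi identity. The same is true of the projector on $\Lambda^2\mathfrak g$, and hence of $P_{\mathbf{350}}$. For such a tensor put
$$\widehat P(x,y,z,w)=P(x,z,y,w)+P(x,w,y,z),$$
and define $K=\widehat P_{\mathbf{28}}$ and $L=\widehat P_{\mathbf{350}}$. The total symmetrizations of $K$ and $L$ vanish.

The operators $\Sigma,K,L$ are zero on $\Lambda^2\mathfrak g$. On $S^2\mathfrak g$ they have the following eigenvalues.

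| | $\mathbf 1$ | each $\mathbf{35}$ | $\mathbf{300}$ |
|---|---|---|---|
| $\Sigma$ | $30$ | $2$ | $2$ |
| $K$ | $2$ | $2/3$ | $-1/3$ |
| $L$ | $25$ | $-5/3$ | $-2/3$ |

To check the table, note that on $S^2\mathfrak g$ we have $\Sigma=28P_{\mathbf 1}+2$ and $K+L=28P_{\mathbf 1}-1$. By (2.4), $K=\frac16\sum_{\mu<\nu}\operatorname{ad}e_{\mu\nu}\otimes\operatorname{ad}e_{\mu\nu}=\frac16(12-\frac12C)$ there. The Casimir operator $C$ equals $0,16,28$ on $\mathbf 1,\mathbf{35},\mathbf{300}$.

With $T=\Sigma+10K-2L$, the table gives
$$84P_{\mathbf 1}=\Sigma+2K+2L,\qquad 36P_j=T+D_j,\qquad 21P_{\mathbf{300}}=5\Sigma-25K-4L,\tag{2.5}$$
$$15P_{\mathbf 1}=P_{\mathbf{105}}+\tfrac25P_{\mathbf{300}}+\tfrac35L.\tag{2.6}$$

# 3. Eight Dimensional Bogomolny Bounds

In four dimensions the action minus the charge is a square. We obtain a similar identity for $\mathcal B$, valid for every field. For $\mathcal A$ we obtain one that is valid at an extremal curvature tensor, which is enough.

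## 3.1 An Arbitrary Gauge Group

Let $F$ be anti-Hermitian, and let $a,b,c,d$ run over an orthonormal basis of $\mathfrak g$. Put
$$\{P\}=P_{abcd}\operatorname{tr}(F_bF_aF_cF_d).$$
For a projector $P$, this is the squared norm of the corresponding component of $\sum e_a\otimes e_b\otimes F_aF_b$. In particular it is nonnegative. We have
$$\{P_{\mathbf 1}\}=\tfrac1{28}\operatorname{tr}R^2,\qquad\{P_+\}-\{P_-\}=\tfrac16*\operatorname{tr}(F\wedge F\wedge F\wedge F).$$

For $P=P_{\mathbf{350}}$, relabelling indices gives
$$\{L\}=P_{abcd}\operatorname{tr}(F_cF_aF_bF_d)+P_{abcd}\operatorname{tr}(F_cF_aF_dF_b).$$
The first term equals $\{P\}$, by cyclicity of the trace and antisymmetry in both pairs. In the second term, exchange the pairs $(ab)$ and $(cd)$ and rotate the trace. The result is $P_{abcd}\operatorname{tr}(F_dF_aF_cF_b)$, which is minus the original term. So the second term vanishes and $\{L\}=\{P_{\mathbf{350}}\}$.

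Now (2.6) becomes
$$\boxed{\ \tfrac{45}{14}\operatorname{tr}R^2\mp*\operatorname{tr}F^4=12\{P_\mp\}+6\{P_0\}+\tfrac{12}5\{P_{\mathbf{300}}\}+\tfrac{18}5\{P_{\mathbf{350}}\}.\ }\tag{3.1}$$
Since $\mathrm{ch}_4=\operatorname{tr}F^4/384\pi^4$, integration proves the inequality of Theorem 1. The vanishing of the first square on the right is the GKS equation. The other three squares supply the rest of soft self duality.

**Lemma 3.1.** *The right side of (3.1) vanishes if and only if, in some unitary frame,*
$$F=\lambda_1\theta\oplus\dots\oplus\lambda_l\theta\oplus0\qquad(\lambda_i\in\mathbb R\setminus\{0\}).\tag{3.2}$$
*Here $\theta$ is one of $\theta_\pm$, determined by the sign in (3.1).*

*Proof.* Suppose the right side vanishes. For a simple bivector $\xi$, the tensor $\xi\otimes\xi$ has no $\mathbf{35}_\pm$ part. Hence $F(\xi)^2=-|\xi|^2R/28$, and $R$ commutes with $F$. On $\ker R$ we have $F=0$.

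On any other eigenspace of $R$, rescale $F$ so that $F(\xi)^2=-|\xi|^2$ for simple $\xi$. By polarization, two components $F_{\mu\nu}$ with exactly one common index anticommute.

Since $\{P_{\mathbf{350}}\}=0$, the commutator $[F(\xi),F(\eta)]$ is a linear function of $[\xi,\eta]$. So components with no common index commute. Also, for distinct indices, $F_{\mu\nu}F_{\nu\rho}$ does not depend on $\nu$.

The product $Z=F_{\mu\nu}F_{\nu\rho}F_{\rho\mu}$ is cyclically symmetric and independent of $\nu$. It is therefore the same for all triples of distinct indices. Each $F_{\sigma\tau}$ anticommutes with zero or two of its factors, so $Z$ commutes with $F$. Moreover $Z$ is Hermitian and $Z^2=1$.

On the eigenspace $Z=\pm1$, the map $\pm\frac12F$ is a representation of $\mathfrak g$ in which every $e_{\mu\nu}$ has square $-\frac14$. It is thus a sum of half-spin representations.

In a half-spin representation, a product of two generators has components only in $\mathbf 1$, $\mathbf{28}$ and one of $\mathbf{35}_\pm$. The last component is nonzero and its sign label is fixed by the chirality. This selects $\theta$, and it also proves the converse. ∎

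## 3.2 The Gauge Group SO(8)

Now $F=(F_a^\alpha)$ is a linear map $\mathfrak g\to\mathfrak g$. Put
$$(P|Q)=P_{abcd}\,Q_{\alpha\beta\gamma\delta}\,F^\alpha_aF^\beta_bF^\gamma_cF^\delta_d .$$
This pairing is unchanged when the four arguments of $P$ and $Q$ are permuted in the same way. It has three properties.

* For projectors, $(P|Q)=\|Q(F\otimes F)P\|^2\ge0$.
* It vanishes if one entry is totally symmetric and the other is $K$ or $L$.
* If $P$ and $Q$ have the Riemann symmetries, then $(\widehat P|\widehat Q)=3(P|Q)$.

To see the last property, let $P^{1},P^{2},P^{3}$ denote $P(x,y,z,w)$, $P(x,z,w,y)$, $P(x,w,y,z)$. By permutation invariance, $(P^i|Q^j)$ takes one value for $i=j$ and one value for $i\ne j$. Since $P^1+P^2+P^3=0$, the second value is $-\frac12$ times the first. Finally $\widehat P=P^3-P^2$.

Let $s(F)$ and $y_j(F)$ be $(2\pi)^4$ times the Chern–Weil densities of $s$ and $y_j$. As invariant polynomials of $x\in\mathfrak g$, we have $\Sigma(x,x,x,x)=3p_1^2$ and $P_\pm(x,x,x,x)=\frac13p_2\pm2e$. By (2.5), $D_j(x,x,x,x)=144y_j$. Then (2.4) gives
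$$(D_+-D_-|\Sigma)=18\,s(F),\qquad(D_+-D_-|D_j)=864\,y_j(F).\tag{3.3}$$

If $F$ is an automorphism of $\mathfrak g$, it permutes the $P_j$. In that case (3.3) gives
$$|F|^4=784,\qquad s(F)=0,\qquad (y_j(F))=\tfrac{105}2\times\text{a permutation of }(1,-1,0),\tag{3.4}$$
and all six permutations occur.

**Proposition 3.2.** *For $-\frac87\le t\le\frac17$, each $j$, and every $F$,*
$$\big|864\,y_j(F)+18\,t\,s(F)\big|\le\tfrac{405}7|F|^4.\tag{3.5}$$
*If $t=0$ and equality holds, then $F$ is a real multiple of an automorphism of $\mathfrak g$.*

*Proof.* Reversing the orientation of space-time changes the signs of $y_j(F)$ and $s(F)$, so we may drop the absolute value. Let $F\ne0$ maximize the ratio of the left side to $|F|^4$. The maximum is positive by (3.4).

The left side is invariant under $SL(8,\mathbb R)$ acting on the form indices. Hence $|F|$ is minimal on the orbit of $F$. Differentiating along the orbit shows that $\sum_{\rho,\alpha}F^\alpha_{\mu\rho}F^\alpha_{\nu\rho}$ is a multiple of $\delta_{\mu\nu}$. In other words,
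$$(P_0|P_{\mathbf 1})=0.\tag{3.6}$$

Put
$$\sigma=(\Sigma|\Sigma),\quad a=(K|K),\quad b=(K|L),\quad b'=(L|K),\quad c=(L|L),\quad d_i=(D_i|\Sigma).$$
The numbers $b=3(P_{\mathbf{28}}|P_{\mathbf{350}})$ and $b'=3(P_{\mathbf{350}}|P_{\mathbf{28}})$ are nonnegative. From (2.5),
$$\begin{aligned}
9|F|^4&=(84P_{\mathbf 1}|84P_{\mathbf 1})=\sigma+4a+4b+4b'+4c,\\
w&:=(T|T)=\sigma+100a-20b-20b'+4c,\\
h&:=(T|84P_{\mathbf 1})=\sigma+20a+20b-4b'-4c,\\
g&:=(T|\tfrac{21}5P_{\mathbf{300}})=\sigma-50a-8b+10b'+\tfrac85c.
\end{aligned}$$
Comparing coefficients, we find
$$\tfrac{405}7|F|^4-3w=\tfrac{24}7h+\tfrac{240}{49}(g-h)+\tfrac{216}7(5b+b').\tag{3.7}$$

Next put $m_i=3024\,(P_i|P_{\mathbf 1})=h+d_i\ge0$. By (3.6), $m_0=0$, so $d_0=-h$. Since $d_0+d_++d_-=0$, it follows that
$$m_++m_-=3h,\qquad m_+-m_-=18\,s(F),\qquad 2d_++d_-=m_+ .$$
It also follows that
$$g-h=g+d_0=\tfrac{756}5(P_0|P_{\mathbf{300}})\ge0 .$$

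Finally, let $j',j''$ be the two labels other than $j$, and define
$$X_j=1296\big[(P_+|P_{j'})+(P_+|P_{j''})+(P_-|P_j)\big]\ge0 .$$
By (2.5) and (3.3),
$$X_j=(T+D_+|2T-D_j)+(T+D_-|T+D_j)=3w+m_+-864\,y_j(F).$$
Inserting this in (3.7) gives
$$\begin{aligned}\tfrac{405}7|F|^4-864\,y_j(F)-18\,t\,s(F)={}&(\tfrac17-t)m_++(\tfrac87+t)m_-\\&+\tfrac{240}{49}(g-h)+\tfrac{216}7(5b+b')+X_j.\end{aligned}\tag{3.8}$$
Every term on the right is nonnegative. So (3.5) holds at the maximizer, and hence for all $F$.

Suppose now that $t=0$ and that $F\neq0$ gives equality. Then $F$, with a suitable orientation, is a maximizer. By (3.8), $m_\pm=h=g=b=b'=0$. Therefore
$$(21P_{\mathbf{300}}|84P_{\mathbf 1})=5\sigma-50a-8c=\tfrac17(20h+15g)=0 .$$
So $\sum_\alpha F^\alpha\otimes F^\alpha$ has only a singlet component. This means that $F$ is a multiple of an orthogonal map $O$.

Since $b=0$, the map $O\otimes O$ preserves $\mathbf{28}$. Identify $\Lambda^2\mathfrak g$ with the skew operators on $\mathfrak g$. Then $\mathbf{28}$ is $\operatorname{ad}\mathfrak g$, and $O\otimes O$ acts by conjugation. Hence $O(\operatorname{ad}x)O^{-1}=\operatorname{ad}(\vartheta x)$ for some automorphism $\vartheta$. The operator $\vartheta^{-1}O$ commutes with $\operatorname{ad}\mathfrak g$, so it is scalar by Schur's lemma. ∎

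The two end values of $t$ in (3.5) give
$$|F|^4\ge\tfrac{224}{15}\big|y_j(F)+\tfrac1{336}s(F)\big|,\qquad|F|^4\ge\tfrac{224}{15}\big|y_j(F)-\tfrac1{42}s(F)\big| .$$

The remaining inequality is of the type found in [8]. A two-form with skew eigenvalues $x_1,\dots,x_4$ satisfies $|\omega\wedge\omega|^2=4\sum_{i<j}x_i^2x_j^2\le\frac32|\omega|^4$. Hence
$$|s(F)|\le\Big|\sum_\alpha F^\alpha\wedge F^\alpha\Big|^2\le\tfrac32|F|^4 .$$

Since $\frac{224}{15}(2\pi)^4=\mathcal A_0$ and $\frac{224}{15}\cdot\frac5{112}=\frac23$, integration proves $\mathcal A\ge\mathcal A_0N$.

# 4. The Instantons

We first show that the bounds cannot be improved. We then use the Bianchi identity to find all fields on $S^8$ that attain them.

## 4.1 Gluing and Optimality

Near a point, write a connection in radial gauge, so that $A=O(|x|)$. Replace $A$ by $\chi(|x|/\delta)A$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The curvature stays bounded as $\delta\to0$, so either action changes by $O(\delta^8)$. The new connection is trivial on a small ball.

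We can therefore form connected sums of manifolds with connections. The characteristic numbers add, and the actions add up to an arbitrarily small error. On $S^8$ the metric can be kept round, because a Möbius transformation moves the complement of the small ball into any prescribed ball.

**The unit ball of $N$.** At height $0\le s\le\frac{112}5$, the condition $N\le1$ reads
$$-\beta\le y_j\le\alpha,\qquad\alpha=1-\tfrac s{336},\quad\beta=1-\tfrac s{42}.$$
In the plane $\sum y_j=0$, this is the convex hull of the permutations of $(\alpha,-\beta,\beta-\alpha)$. These points depend affinely on $s$, and $N$ is even. So the unit ball is a polytope with twelve vertices,
$$(s;y)=(0;1,-1,0),\qquad(s;y)=\pm\tfrac{14}{15}\big(24;1,-\tfrac12,-\tfrac12\big),$$
where the $y_j$ are permuted in all ways. Combinatorially it is a cuboctahedron.

The first six vertices are realized on $S^8$ by $TS^8$, $S^+$ and $S^-$, each with both orientations. By (3.4) their standard connections have these characteristic numbers and action $\mathcal A_0$.

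For the other six, take the flat torus $\mathbb R^8/\mathbb Z^8$. Let $\mathcal L$ be an $SO(2)$ bundle with curvature $2\pi(dx^{01}+dx^{23}+dx^{45}+dx^{67})$. Then $\mathcal L\oplus\mathbb R^6$ has
$$(s;y)=(24;1,-\tfrac12,-\tfrac12),\qquad\mathcal A=256\pi^4=\tfrac{15}{14}\mathcal A_0 .$$
The bundle $\mathcal L^{\oplus4}$, with its two orientations, gives 16 times the other two permutations and 16 times the action. Reversing the orientation of the torus gives the negatives. So $\mathcal A=\mathcal A_0N$ is realized on every vertex ray.

The function $N$ is linear on the cone over each face. Connected sums of the examples belonging to one face therefore have action arbitrarily close to $\mathcal A_0N$. The rays obtained in this way are dense. This completes the proof of Theorem 2.

**The infima on $S^8$.** Unitary bundles of rank at least 8 over $S^8$ are classified by the integer $\mathrm{ch}_4$ [14]. A GKS instanton has $\mathrm{ch}_4=\pm1$, by (3.1). Gluing $l$ of them gives the infimum stated in Theorem 1.

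The $SO(8)$ bundles over $S^8$ are classified by the integer pairs $(e,k)$ with $e\equiv k \bmod 2$ [15]. Here $s=0$, so $N=\max\{|k|,\frac12(|k|+|e|)\}$. The six vertex bundles have $(e,k)=(\pm1,\pm1)$ and $(\pm2,0)$.

By symmetry, take $e,k\ge0$. If $e\le k$, glue $\frac{k+e}2$ copies of $(1,1)$ and $\frac{k-e}2$ copies of $(-1,1)$. If $e>k$, glue $k$ copies of $(1,1)$ and $\frac{e-k}2$ copies of $(2,0)$. In both cases we use $N$ pieces, which gives the infimum stated in Theorem 3.

## 4.2 Rigidity

**Proposition 4.1.** *Let $A$ be a unitary connection on $\mathbb R^8$ that is not flat. Let $U$ be a connected component of the open set on which $R$ has its largest rank. Suppose that $F$ has the form (3.2) at every point of $U$, with a fixed $\theta$. Then $U=\mathbb R^8$, and $A$ is gauge equivalent to the direct sum of $l$ GKS instantons and a trivial connection.*

*Proof.* Let $\Lambda$ be the Hermitian endomorphism $\lambda_1\oplus\dots\oplus\lambda_l\oplus0$. We have $R=7\Lambda^2$ and $\Lambda^3=8F_{01}F_{12}F_{20}$. As $\Lambda$ has constant rank on $U$, it is smooth there. Its eigenvalue multiplicities are locally constant on a dense open set $U'\subset U$.

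*Local form.* On a small ball in $U'$, choose a smooth gauge in which $F$ is block diagonal. The blocks are $\lambda(x)\,\Gamma\otimes1$, one for each nonzero eigenvalue $\lambda$, together with a zero block. Here $\Gamma=\sum_{\mu<\nu}\theta(e_{\mu\nu})\,dx^\mu\wedge dx^\nu$.

Let $a$ be an $8\times8$ piece of $A$ joining the eigenvalues $\lambda\ne0$ and $\lambda'\ne\lambda$. If $\lambda'=0$, take a single column and pad it with zeros. The Bianchi identity gives $\lambda\,\Gamma\wedge a=\lambda'\,a\wedge\Gamma$. By Lemma A.1, $a=0$. So the eigenbundles are parallel, and the connection on the zero block is flat.

On a nonzero block, put $u=|\lambda|^{-1/2}$ and let $\omega$ be the spin connection of $u^{-2}dx^2$. It is torsion free, so $d_\omega(\lambda\Gamma)=0$. The difference $a=A-\omega\otimes1$ therefore satisfies $\Gamma\wedge a=a\wedge\Gamma$. By Lemma A.1, $a=1\otimes\alpha$.

Thus $\lambda\Gamma\otimes1=F_\omega\otimes1+1\otimes F_\alpha$. Taking the trace over the first factor gives $F_\alpha=0$. Then $F_\omega=\lambda\Gamma$, so the metric $u^{-2}dx^2$ has constant curvature $\operatorname{sign}\lambda$. Its traceless Ricci tensor vanishes, which says that $\partial_\mu\partial_\nu u$ is proportional to $\delta_{\mu\nu}$. Hence
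$$u=c|x|^2+b\cdot x+d,\qquad 4cd-|b|^2=\operatorname{sign}\lambda,\tag{4.1}$$
with constant $c$, $b$, $d$.

*Continuation.* The image of $R$ is a parallel subbundle over $U'$, and by continuity over $U$. On it, consider the smooth endomorphism $\mathsf u=|\Lambda|^{-1/2}$. On each ball as above, $\mathsf u=\sum_iu_i\Pi_i$, with parallel projections $\Pi_i$ and distinct polynomials $u_i$ of the form (4.1). Hence $D_\rho D_\mu D_\nu\mathsf u=0$ on $U'$, and so on $U$.

Fix one ball. Along any path in $U$ starting there, this equation is a linear ordinary differential system for $(\mathsf u,D\mathsf u,D^2\mathsf u)$. By uniqueness, $\mathsf u=\sum_iu_i\Pi_i$ along the whole path, with the same polynomials and with the $\Pi_i$ parallel transported.

The nonzero eigenvalues of $R$ on $U$ are therefore $7u_i^{-4}$. They stay away from zero on bounded sets. So $R$ has maximal rank on the closure of $U$, and $U=\mathbb R^8$.

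Each $u_i$ is now positive on all of $\mathbb R^8$. In (4.1) this forces $c>0$ and $\operatorname{sign}\lambda=+1$. So $u_i$ has the form given in (2.2). Since the starting ball was arbitrary, $\Lambda=\mathsf u^{-2}$ on the image of $R$.

Where the values $u_i(x)$ are distinct, the $\Pi_i$ are the spectral projections of $\mathsf u$. They are thus independent of the path, and they split the bundle globally. On each summand, the argument for the local form applies over all of $\mathbb R^8$. The flat connections $\alpha$ are trivial there, which proves the proposition. ∎

We add two remarks.

* An equivalence on $\mathbb R^8$ between smooth connections on $S^8$ extends over the point at infinity. It is a bounded solution of $d\psi=-A\psi$ with smooth coefficients. So it is Lipschitz, and the equation then makes its extension smooth.
* An equivalence between a real connection and one GKS instanton is real after multiplication by a phase. This holds because the holonomy of the instanton is irreducible over $\mathbb C$.

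**Theorem 4** now follows from Lemma 2.1 and Proposition 4.1.

**End of the proof of Theorem 1.** A minimizer makes the right side of (3.1) vanish everywhere, with one fixed sign. By conformal invariance we may apply Lemma 3.1 and Proposition 4.1 on $\mathbb R^8$. They give the stated direct sum, and the number of instantons in it is $|\mathrm{ch}_4|$. Conversely, every such sum attains the bound.

**End of the proof of Theorem 3.** On a nontrivial bundle, choose $j$ with $|y_j|=N$. A minimizer gives equality in (3.5), with $t=0$, at every point. So on a component $U$ of $\{F\ne0\}\cap\mathbb R^8$, the curvature is a multiple of a Lie algebra isomorphism.

Lift the connection to $\mathrm{Spin}(8)$. In one of the three eight dimensional representations, its curvature on $U$ is a multiple of $\theta_+$. By Proposition 4.1, the connection in that representation is a GKS instanton.

The original connection is therefore the one induced by a round metric on $S^+$, $S^-$ or $TS^8$. Its action is $\mathcal A_0$, so $N=1$. Conversely, these connections attain the bound by (3.4).

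# 5. Conclusions

The octonionic instanton now has a variational theory comparable to that of the quaternionic one.

* *Soft self duality is a Bogomolny equation.* Its solutions make all the squares in (3.1) vanish, and that identity holds for every unitary representation of every compact group.
* *For $SO(8)$ the best bound on $\int|F|^4$ is the norm $N$.* On $S^8$ it is the exact infimum in every sector, and only six nontrivial sectors contain a minimizer.
* *The solutions are rigid.* A change of the octonionic multiplication table, such as the one made in [1] by moving over the seven sphere, yields only GKS instantons in another gauge or chirality.

We have not classified the solutions of the seven contracted equations of [1], or the critical points that are not minimizers. For unitary bundles of rank below 8 over $S^8$, Theorem 1 gives a lower bound but not the infimum.

# A. The Appendix

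**Lemma A.1.** *Let $a$ be a one-form with values in complex $8\times8$ matrices, and suppose that $\Gamma\wedge a=\tau\,a\wedge\Gamma$ for a number $\tau$. If $\tau\ne1$, then $a=0$. If $\tau=1$, then $a$ is a scalar one-form times the identity.*

*Proof.* Write $\theta(e_{\mu\nu})=\frac12\gamma_\mu\gamma_\nu$ on one chirality, where $\gamma_\mu^2=1$. The $8+56$ products $\gamma_I$ with $|I|=1$ or $3$ form a basis of the maps from this chirality to the other. So we can write $a_\nu=\gamma_\nu\sum_Ia_{\nu I}\gamma_I$ in a unique way.

Put $\epsilon_\nu=-1$ for $\nu\in I$ and $\epsilon_\nu=1$ otherwise. Then $\gamma_I\gamma_j\gamma_k=\epsilon_j\epsilon_k\gamma_j\gamma_k\gamma_I$. The component of the equation along three distinct indices $i,j,k$ has the invertible factor $\gamma_i\gamma_j\gamma_k$ on the left. Removing it, we obtain for each $I$
$$a_{iI}(1-\tau\epsilon_j\epsilon_k)+a_{jI}(1-\tau\epsilon_k\epsilon_i)+a_{kI}(1-\tau\epsilon_i\epsilon_j)=0 .$$
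At least five indices lie outside $I$.

Let $\tau\ne1$. Taking $i,j,k\notin I$ gives $a_{iI}+a_{jI}+a_{kI}=0$, so $a_{\nu I}=0$ for all $\nu\notin I$. Taking $i\in I$ and $j,k\notin I$ then gives $a_{iI}=0$.

Let $\tau=1$. Taking $i\in I$ and $j,k\notin I$ gives $a_{jI}+a_{kI}=0$, so again $a_{\nu I}=0$ for $\nu\notin I$. If $|I|=3$, taking $i,j\in I$ and $k\notin I$ gives $a_{iI}+a_{jI}=0$, so these coefficients vanish too. Only the coefficients with $I=\{\nu\}$ remain, and they make $a_\nu$ scalar. ∎
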